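\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Er}{\mathcal{E}}

\begin{document}
\title[Failure of scattering for defocusing gKdV]
{Failure of scattering for defocusing mass-subcritical\\
generalized Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that large data scattering can fail, on an open set of localized data, for defocusing generalized Korteweg-de Vries equations with a short range, mass-subcritical nonlinearity. The nonlinearity is $\mu_+u_+^{2\beta+1}-\mu_-u_-^{2\alpha+1}$ with $1<\alpha<2$, where either $\beta>\alpha$, or $\beta=\alpha$ and $\mu_+/\mu_-$ is small. First, one inequality between the mass, the energy and the variance of the data forces the scaling critical norms to grow like a power of time. Second, if $\alpha<16/9$ and $\beta>\alpha$, scattering fails even in $L^2$, for Schwartz data arbitrarily small in $H^1$: almost all of the mass converges to the frequency zero. The odd nonlinearity is not covered.
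\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of real solutions to the generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gKdV}
\pt_tu+\pt_x^3u=\pt_xf(u),\qquad u(0,x)=u_0(x),\qquad t,x\in\R,
\end{equation}
where, with $u_\pm=\max(\pm u,0)$,
\begin{equation}\label{f}
f(u)=\mu_+u_+^{2\beta+1}-\mu_-u_-^{2\alpha+1},\qquad
1<\alpha<2,\quad \beta\ge\alpha,\quad \mu_+\ge0,\quad \mu_->0 .
\end{equation}
For $\beta=\alpha$ this is, up to $u\mapsto-u$, the general nonzero nondecreasing function which is positively homogeneous of degree $2\alpha+1$. If also $\mu_+=\mu_-=\mu$, it is the odd power $\mu|u|^{2\alpha}u$. The condition $\alpha>1$ makes the nonlinearity short range, and $\alpha<2$ makes it mass-subcritical. The equation is defocusing: $f\in C^3$ and $F(u)=\int_0^uf$ satisfy
\begin{equation}\label{defoc}
f'\ge0,\qquad 0\le 4F(u)\le uf(u)\le(2\beta+2)F(u).
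\end{equation}
The mass and the energy
\[
M[u]=\int u^2dx,\qquad E[u]=\int\Big(\frac12u_x^2+F(u)\Big)dx
\]
are conserved, and each $u_0\in H^1$ gives a global solution (Proposition \ref{P:gwp}).

We work with the weighted space $H^{0,1}$ and the Fourier-Lebesgue space $\hat L^\alpha$, normed by $\|\langle x\rangle\phi\|_{L^2}$ and $\|\hat\phi\|_{L^{\alpha'}}$. For $\beta=\alpha$, both $\hat L^\alpha$ and $\dot H^{s_\alpha}$, $s_\alpha=1/2-1/\alpha$, are scaling critical. Note that $H^{0,1}\hookrightarrow\hat L^\alpha$ and that the Airy group $V(t)=e^{-t\pt_x^3}$ is an isometry of $\hat L^\alpha$.

The question we address is whether the defocusing sign makes every solution with data in $H^1\cap H^{0,1}$ scatter.

Let us recall what is known for the odd power. Small localized solutions scatter for all $\alpha>1$ by Hayashi and Naumkin \cite{HN}, and Segata \cite{S} recently obtained scattering in $L^2$ for small data in $H^1\cap H^{0,1}$. For $8/5<\alpha<2$, Masaki and Segata proved small data scattering in $\hat L^\alpha$ \cite{MS1} and in $H^1\cap H^{0,1}$ \cite{MS}.

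For large data, Tao \cite{T} found a monotonicity formula for the defocusing equation, which excludes soliton-like solutions (see also Kwon and Shao \cite{KS}). It led to scattering for all data in the mass-critical case (Dodson \cite{D}) and for supercritical odd integer powers (Farah, Linares, Pastor and Visciglia \cite{FLPV}). In the mass-subcritical case the results we know of are conditional. In particular, it is shown in \cite{MS} that for $8/5<\alpha<2$ a solution scatters in $H^1\cap H^{0,1}$ exactly when
\begin{equation}\label{apriori}
\sup_{t\ge0}\|V(-t)u(t)\|_{H^{0,1}}<\infty ;
\end{equation}
an earlier conditional theorem of Kim is also described there. For the defocusing nonlinear Schr\"odinger equation, the pseudo-conformal symmetry yields scattering in $L^2$ for all data in $H^1\cap H^{0,1}$ and all short range mass-subcritical powers (Tsutsumi and Yajima \cite{TY}). It is pointed out in \cite{MS} that no counterpart of this symmetry is known for gKdV.

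Slowly decaying solutions of gKdV have been constructed from non-localized data \cite{BW,CPS} and, in the focusing case, from solitary waves \cite{MP}. The solutions below involve neither.

\subsection{Main results}

\begin{definition}
A solution $u$ of \eqref{gKdV} scatters in a space $X$ if $V(-t)u(t)$ converges in $X$ as $t\to+\infty$.
\end{definition}

Our first result is a criterion for the failure of \eqref{apriori}, valid for all short range mass-subcritical powers.

\begin{theorem}[Growth of the critical norms]\label{thm1}
Assume \eqref{f} and let $0<\delta<(2-\alpha)/12$. There exists $\kappa=\kappa(\alpha,\beta,\delta)>0$ such that if $u_0\in H^1\cap H^{0,1}$ satisfies
\begin{equation}\label{crit}
E[u_0]\,\|xu_0\|_{L^2}^{\alpha}<\kappa^2\mu_-\|u_0\|_{L^2}^{3\alpha+2},
\end{equation}
then, for some $c>0$ and all large $t$,
\[
\|u(t)\|_{L^\infty}\ge c\,t^{-\frac1{2\alpha+2}-\delta},\qquad
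\min\big\{\|u(t)\|_{\hat L^\alpha},\|u(t)\|_{\dot H^{s_\alpha}}\big\}
\ge c\,t^{\frac{2-\alpha}{4(\alpha+1)}-\delta}.
\]
In particular, $\|V(-t)u(t)\|_{H^{0,1}}\to\infty$, the linear decay rate $t^{-1/3}$ fails, and $u$ scatters in none of the spaces $H^1\cap H^{0,1}$, $\hat L^\alpha$, $\dot H^{s_\alpha}$.
\end{theorem}

Condition \eqref{crit} is open in $H^1\cap H^{0,1}$. To see when it can be met, take
\begin{equation}\label{example}
u_0(x)=\ell^{-1/2}\phi(x/\ell),\qquad 0\le\phi\in C_c^\infty(\R),\quad\phi\ne0 .
\end{equation}
Then $E[u_0]=O(\ell^{-2}+\mu_+\ell^{-\beta})$ and $\|xu_0\|_{L^2}=O(\ell)$. So \eqref{crit} holds for all large $\ell$ if $\beta>\alpha$. It also does in the homogeneous case $\beta=\alpha$, provided $\mu_+/\mu_-$ is small.

Our second result says that the solution need not become linear even in $L^2$.

\begin{theorem}[Failure of scattering in $L^2$]\label{thm2}
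Assume \eqref{f} and let $\alpha<\gamma<\min(\beta,16/9)$. For any $A,\eps_0>0$ there exists $\ell_0$ with the following property. If $u_0\in H^1\cap H^{0,1}$ satisfies
\begin{equation}\label{crit2}
\|u_0\|_{L^2}<A,\qquad\|xu_0\|_{L^2}<A\ell,\qquad E[u_0]<\ell^{-\gamma}
\end{equation}
for some $\ell\ge\ell_0$, then
\[
\liminf_{t\to\infty}\int_{|x|\le t^{1/(\alpha+1)}}u(t,x)^2dx\ge M[u_0]-\eps_0,\qquad
\liminf_{t\to\infty}\int_{|\xi|\le t^{-1/4}}|\hat u(t,\xi)|^2d\xi\ge M[u_0]-\eps_0 .
\]
In particular, if $M[u_0]>\eps_0$ then $u$ does not scatter in $L^2$.
\end{theorem}

Since $|\hat u(t)|^2$ concentrates at $\xi=0$, no phase correction can restore the convergence. The data \eqref{example} satisfy \eqref{crit2} for suitable $A$ and large $\ell$, and $\phi$ may be as small as we please. Thus, for
\[
f(u)=u_+^{q}-u_-^{p},\qquad 3<p<\tfrac{41}{9},\quad q>p,
\]
small data scattering in $H^1$ is false, however close $q$ is to $p$. When $\mu_+=0$ the exponent $\beta$ is arbitrary, so Theorem \ref{thm2} also covers a homogeneous nonlinearity.

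\begin{remark}
The odd power is \emph{not} covered. For it no datum satisfies \eqref{crit}, and we neither prove nor disprove large data scattering. However, the homogeneous equations in Theorem \ref{thm1} have the same scaling and the same conservation laws as the odd one, and they obey Tao's monotonicity formula (Remark \ref{R:tao}). Hence \eqref{apriori} cannot follow from these properties alone. Any substitute for the pseudo-conformal law must use a comparison between $f(u)$ and $f(-u)$. We do not claim that $16/9$ is optimal.
\end{remark}

\subsection{Outline of the proof}

In the regime of our theorems, negative values of $u$ cost much more energy than positive ones. The slow part of the solution is therefore almost nonnegative. A free wave changes sign, so this part cannot simply disperse. It sheds its energy to the left while keeping much of its mass.

For Theorem \ref{thm1} we use an interaction functional between the two conserved densities $u$ and $u^2$. It is modelled on the one dimensional interaction Morawetz identities (see Planchon and Vega \cite{PV}), but it is cubic, and it has a sign only because $u$ is almost nonnegative. It shows that mass cannot leave a region without depositing a definite amount of $\int u\,dx$ there. This deposit cannot move to the left, since its flux $f(u)$ is almost nonpositive. A maximization over all scales then allows us to iterate.

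For Theorem \ref{thm2} we combine the local mass and the local energy with time dependent weights, in the spirit of Nakanishi's Morawetz estimate \cite{N}. For general functions such a functional only confines the mass to $|x|\lesssim t$. For $\phi\ge0$, the inequality $\|\phi'\|_{L^2}^2\le\|\phi\|_{L^2}\|\phi''\|_{L^2}$ holds with an extra factor $3/5$, and this confines the mass to $|x|\lesssim t^b$ for any $b>(3/5)^2$ in the range that we need. The exponent $16/9$ comes from $9/25<1/(\alpha+1)$.

Integrals without limits are taken over $x\in\R$, the Fourier transform is unitary, and $\langle x\rangle=(1+x^2)^{1/2}$. The letters $C$ and $c$ denote positive constants which may change from line to line.

Section 2 collects the well-posedness theory and the local conservation laws. Section 3 contains the estimates at a single scale. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5.

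\section{Well-posedness and local conservation laws}

For an interval $I$ put
\[
\|u\|_{X(I)}=\|u\|_{L^\infty_tH^1_x}+\|u_{xx}\|_{L^\infty_xL^2_t}+\|u_x\|_{L^6_tL^\infty_x}+\|u\|_{L^4_xL^\infty_t},
\]
with all norms taken on $I\times\R$. The local smoothing, Strichartz and maximal function estimates of Kenig, Ponce and Vega \cite{KPV1,KPV2} give
\begin{equation}\label{lin}
\|V(t)\phi\|_{X(\R)}\le C\|\phi\|_{H^1}.
\end{equation}

\begin{proposition}\label{P:gwp}
For $u_0\in H^1$ there is a unique solution $u\in C(\R;H^1)$ of \eqref{gKdV} with $\|u\|_{X(I)}<\infty$ for all bounded $I$. It conserves $M$ and $E$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:gwp}]
This is the argument of \cite{KPV2}. On bounded sets, $|f^{(n)}(u)|\le C|u|^{3-n}$ for $n\le3$. For $|I|\le1$,
\[
\|u^2u_{xx}\|_{L^2_{t,x}}\le\|u\|_{L^4_xL^\infty_t}^2\|u_{xx}\|_{L^\infty_xL^2_t},\qquad
\|u_x^2\|_{L^2_{t,x}}\le\|u_x\|_{L^6_tL^\infty_x}\|u_x\|_{L^\infty_tL^2_x}.
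\]
These bounds and their versions for differences show that $u\mapsto\pt_xf(u)$ is Lipschitz from bounded subsets of $X(I)$ to $L^2(I;H^1)$. By \eqref{lin}, the Duhamel map is a contraction if $|I|$ is small in terms of $\|u_0\|_{H^1}$.

Let $u^n$ be mollifications of $u$ in $x$. By \eqref{lin} and Duhamel's formula, $u^n\to u$ in $X(I)$. Hence $u^n$ solves \eqref{gKdV} up to an error which tends to zero in $L^2(I;H^1)$. Computing with $u^n$ and passing to the limit gives the conservation laws. Since $F\ge0$, the solution is global.
\end{proof}

We will rescale the solution, so we state the local laws for
\begin{equation}\label{veq}
\pt_tv+h\pt_x^3v=\pt_xf(v),\qquad h>0,
\end{equation}
with $f$ of the form \eqref{f}. Define
\begin{gather*}
\rho=v^2,\qquad j=3hv_x^2+2(vf-F),\\
e=3hv_x^2+6F,\qquad k=9h^2v_{xx}^2+12hf'v_x^2+3f^2,
\end{gather*}
where $f$, $f'$ and $F$ are evaluated at $v$. By \eqref{defoc}, all terms are nonnegative and $e\le j\le Ce$. A direct computation, as in \cite{K,T}, gives $\rho_t+h\rho_{xxx}=j_x$ and $e_t+he_{xxx}=k_x$. Thus, for a weight $a(t,x)$,
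\begin{align}
\frac d{dt}\int av&=\int(a_t+ha_{xxx})v-\int a_xf,\label{law0}\\
\frac d{dt}\int a\rho&=\int(a_t+ha_{xxx})\rho-\int a_xj,\label{law1}\\
\frac d{dt}\int ae&=\int(a_t+ha_{xxx})e-\int a_xk.\label{law2}
\end{align}
The mollification above justifies \eqref{law1} and \eqref{law2}, in integrated form, for smooth bounded weights with bounded derivatives and $a_x=O(\langle x\rangle^{-2})$. It also justifies the computation in Lemma \ref{L:cubic} below.

We also use \eqref{law1} for nondecreasing weights $a(x)\ge0$ with $\pt_x^na=O(x^{2-n})$ at $+\infty$. For these, multiply $a'$ by a cutoff to $x\le N$ and let $N\to\infty$ by monotone convergence. In particular, for data in $H^1\cap H^{0,1}$, the function $xv(t)$ is locally bounded in time in $L^2(0,\infty)$. Therefore \eqref{law0} holds for the weight $w_2$ defined in Section 3, which tends to a constant at $+\infty$.

\begin{remark}\label{R:tao}
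For $h=1$ and $v\in H^2$ one has $\int k=\|3v_{xx}-\sqrt3f\|_{L^2}^2+(12-6\sqrt3)\int f'v_x^2$. By the Cauchy-Schwarz inequality and $j+e\le6v_x^2+3vf$,
\[
\int\rho\int k\ge\Big(\int3v_x^2+\sqrt3\,vf\Big)^2\ge\Big(\int3v_x^2+\tfrac32vf\Big)^2\ge\int j\int e .
\]
This is Tao's inequality \cite{T}. It is not used below.
\end{remark}

\section{Estimates at a single scale}

Let $u$ be a solution with $u_0\in H^1\cap H^{0,1}$. Given $T,R,m>0$, set
\begin{equation}\label{scale}
v(t,x)=(R/m)^{1/2}u(Tt,Rx).
\end{equation}
Then $v$ solves \eqref{veq} with $f(v)=gv_+^{2\beta+1}-Gv_-^{2\alpha+1}$, where
\begin{equation}\label{param}
h=\frac T{R^3},\qquad g=\mu_+\Big(\frac mR\Big)^\beta\frac TR,\qquad G=\mu_-\Big(\frac mR\Big)^\alpha\frac TR .
\end{equation}
In this section $f$ denotes the rescaled nonlinearity, and $f_\pm=(f(v))_\pm$.

Let $w_3=\langle x\rangle^{-6}$ and $w_n(x)=\int_{-\infty}^xw_{n+1}$ for $n=2,1,0$. The weights $w_2,w_1,w_0$ are comparable to $|x|^{-5},|x|^{-4},|x|^{-3}$ at $-\infty$ and to $1,x,x^2$ at $+\infty$. Throughout this section we assume
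\begin{equation}\label{H}
K\ge2,\qquad \eps:=h+g+G^{-1}\le K^{-1},\qquad\int w_0\,v(\tfrac12)^2\le C_0 .
\end{equation}
The constants $C$, $c$ depend only on $\alpha,\beta,C_0$, and \emph{not on $K$}. We write $\Er$ for any quantity bounded by $C_K\eps^c$, where $C_K$ may also depend on $K$.

We begin with Kato's smoothing estimate \cite{K}.

\begin{lemma}\label{L:kato}
We have
\[
\sup_{1\le t\le K}\int(w_0\rho+tw_2e)+\int_1^K\!\!\int(w_2e+tw_3k)\le C .
\]
Consequently, for $1\le t\le K$ and $N\ge1$,
\begin{equation}\label{tail}
\int w_2|v|\le C,\qquad\int_{|x|\ge N}w_2|v|\le CN^{-\frac12},\qquad
\int_1^K\Big(\int w_3k\Big)^{\frac12}dt\le C(\log K)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:kato}]
By \eqref{law1}, $\frac d{dt}\int w_0\rho+\int w_1j\le Ch\int w_0\rho$. Since $hK\le1$ and $w_2e\le Cw_1j$, Gronwall's inequality bounds $\int w_0\rho$ and $\int_{1/2}^K\int w_2e$. By \eqref{law2},
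\[
\frac d{dt}\Big[(t-\tfrac12)\int w_2e\Big]+(t-\tfrac12)\int w_3k\le(1+ChK)\int w_2e ,
\]
which gives the other two bounds. Finally, \eqref{tail} follows from the Cauchy-Schwarz inequality and $w_2^2/w_0\le C\langle x\rangle^{-2}$.
\end{proof}

The next lemma shows that $v$ is almost nonnegative and that $\int w_2v$ is almost nondecreasing.

\begin{lemma}\label{L:neg}
We have
\begin{equation}\label{neg}
\sup_{1\le t\le K}\int(w_2v_-+w_3v_-^2)+\int_1^K\!\!\int w_3(f_++v_-f_-+v_-e)=\Er .
\end{equation}
Moreover, let $1\le\tau\le K$ and $S=\int w_2|v(\tau)|$. Then
\begin{equation}\label{mono}
\sup_{1\le t\le\tau}\int w_2|v|+\int_1^\tau\!\!\int w_3|f|\le2S+\Er .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:neg}]
Lemma \ref{L:kato} gives $G\int w_2v_-^{2\alpha+2}\le C$. Hence $\int w_3v_-^2\le CG^{-1/(\alpha+1)}$ by H\"older's inequality. By \eqref{tail},
\[
\int w_2v_-\le CN^{\frac72}\Big(\int w_3v_-^2\Big)^{\frac12}+CN^{-\frac12},
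\]
which is $\Er$ when $N$ is a small power of $G$. The term $v_-f_-$ is handled by the Cauchy-Schwarz inequality and $f^2\le k$.

For $\Lambda,\lambda>0$, distinguishing the cases $v_+\le\Lambda$, $v_+>\Lambda$ and $v_-\le\lambda$, $v_->\lambda$, we find
\[
f_+\le g\Lambda^{2\beta+1}+C\Lambda^{-1}e,\qquad v_-e\le\lambda e+CG^{-1}\lambda^{1-2\alpha}k .
\]
Choosing $\Lambda=\eps^{-1/(2\beta+2)}$ and $\lambda=G^{-1/(2\alpha)}$, we obtain \eqref{neg} from Lemma \ref{L:kato}.

Now use \eqref{law0} with $a=w_2$, and write $v=|v|-2v_-$ and $-f=|f|-2f_+$. By \eqref{neg},
\[
\int w_2|v(t)|+\int_t^\tau\!\!\int w_3|f|=S+\Er\qquad(1\le t\le\tau),
\]
and \eqref{mono} follows.
\end{proof}

\begin{lemma}[Cubic interaction estimate]\label{L:cubic}
Let $\tau$ and $S$ be as in Lemma \ref{L:neg}. Then
\[
\int_1^\tau\!\!\int w_3^2\,v_+e\le CS(\log K)^{\frac12}+\Er .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:cubic}]
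Put $\psi=w_3$, so that $|\psi^{(n)}|\le C\psi$ for $n\le3$. Let $Z(t,x)=\int_x^\infty\psi v$. By \eqref{veq},
\[
Z_t=-\psi(f-hv_{xx})-h\psi'v_x+h\psi''v+\int_x^\infty(h\psi'''v-\psi'f).
\]
We also have $\rho_t=J_x$, where $J=h(v_x^2-2vv_{xx})+2(vf-F)$. The key identity is
\[
vJ-\rho\,(f-hv_{xx})=v\,\tilde e-\tfrac h3(v^3)_{xx},\qquad\tilde e:=3hv_x^2+vf-2F .
\]
Here $e/3\le\tilde e\le Ce$ by \eqref{defoc}. Since $(\psi Z)_x=\psi'Z-\psi^2v$, integration by parts yields
\begin{equation}\label{cubic}
\begin{aligned}
\frac d{dt}\int\psi\rho Z={}&\int\psi^2v\,\tilde e-\int\psi'ZJ\\
&+\int\psi\rho\Big(\int_x^\infty(h\psi'''v-\psi'f)\Big)+O\Big(h\int\psi^2|v|^3\Big).
\end{aligned}
\end{equation}
We integrate \eqref{cubic} over $[1,\tau]$.

By \eqref{mono}, $|Z|\le CS+\Er$, and the same bound holds for $|\int\psi\rho Z|$. Next, $\int\psi|J|\le C\int\psi e+C(\int\psi k)^{1/2}$. So by Lemma \ref{L:kato} the term with $J$ contributes at most $CS(\log K)^{1/2}+\Er$. The third term on the right contributes at most $CS+\Er$ by \eqref{mono}. Since
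\[
\sup_x\psi v^2\le C\int\psi(v^2+|vv_x|)\le Ch^{-1/2},
\]
the last term is $O(h^{3/4})$. Finally, $v\tilde e\ge\frac13v_+e-Cv_-e$, and $v_-e$ contributes $\Er$ by \eqref{neg}.
\end{proof}

We can now show that a logarithmically small part of the mass stays in place up to time $K$.

\begin{proposition}[Retention of mass]\label{P:ret}
Assume \eqref{H} and $\int_{-1}^\infty v(1)^2\ge1$. If $\eps$ is small enough in terms of $K,\alpha,\beta,C_0$, then
\[
\int_{|x|\le C(\log K)^2}v(\tau)^2\ge c(\log K)^{-4}\qquad\text{for all }1\le\tau\le K .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:ret}]
Let $\psi=w_3$, $S=\int w_2|v(\tau)|$ and $\Theta(v)=\int_0^v\min(z,1)\,dz$. Then $|\Theta(v)|\le v^2$ and $\min(v,1)^2\le v_++v_-^2$. For almost every $t\in[1,\tau]$, Lemma \ref{L:neg} gives
\begin{align*}
h\int_{\{v<1\}}\psi^2v_x^2&=-h\int\psi^2\min(v,1)\,v_{xx}+h\int(\psi^2)''\Theta(v)\\
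&\le C(S+\Er)^{\frac12}\Big(\int\psi k\Big)^{\frac12}+Ch .
\end{align*}
On $\{v<1\}$ we have $F\le f_++v_-f_-$, and on $\{v\ge1\}$ we have $e\le v_+e$. Recall that $S\le C$. Hence \eqref{tail}, \eqref{neg} and Lemma \ref{L:cubic} imply
\[
\int_1^\tau\!\!\int\psi^2e\le C(S\log K)^{\frac12}+\Er .
\]
Apply \eqref{law1} with the weight $\chi(x)=\int_{-\infty}^x\psi^2$. Since $j\le Ce$,
\[
\int\chi\,v(\tau)^2\ge\chi(-1)-C(S\log K)^{\frac12}-\Er .
\]
Thus, for small $\eps$, either $\int\chi v(\tau)^2\ge\chi(-1)/2$ or $S\ge c/\log K$.

In the first case the claim follows from $\int w_0\rho\le C$, because $\chi/w_0\to0$ as $|x|\to\infty$. In the second case, \eqref{tail} gives
\[
\frac c{\log K}\le S\le CN^{\frac12}\|v(\tau)\|_{L^2(-N,N)}+CN^{-\frac12},
\]
and we take $N$ to be a large multiple of $(\log K)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
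Write $M=M[u_0]$, $E=E[u_0]$ and $\ell=\|xu_0\|_{L^2}/\|u_0\|_{L^2}$. Then \eqref{crit} reads $E/M<\kappa^2\mu_-(M/\ell)^\alpha$. Put
\[
b=\frac{1-\alpha\delta}{\alpha+1}>\frac13 .
\]
In Steps 1 to 3, constants depend only on $\alpha,\beta,\delta$. We will fix $K$ large and then $\kappa$ small.

\subsubsection*{Step 1} We find an initial scale. At least $3M/4$ of the mass of $u_0$ lies in $|x|\le2\ell$. Since $\|u_0\|_{L^\infty}^2\le M^{1/2}\|u_0'\|_{L^2}$, this gives $E/M\ge c\ell^{-2}$. One of $(u_0)_\pm$ has mass at least $3M/8$ in that interval. By H\"older's inequality, either $E/M\ge c\mu_-(M/\ell)^\alpha$ or $E/M\ge c\mu_+(M/\ell)^\beta$. The former is impossible for small $\kappa$. Therefore
\begin{equation}\label{data}
\ell^{-2}+\mu_+(M/\ell)^\beta+E/M\le C\kappa^2\mu_-(M/\ell)^\alpha .
\end{equation}
For $t,m>0$ define
\[
R(t,m)=(\kappa\mu_-m^\alpha t)^{\frac1{\alpha+1}},\qquad
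\Sigma=\Big\{(t,m)\ ;\ \int_{-R(t,m)}^\infty u(t)^2\ge m\Big\}.
\]
Let $t_0$ be given by $R(t_0,M/2)=4\ell$. Then $\ell/t_0=c\kappa\mu_-(M/\ell)^\alpha$, so \eqref{data} yields
\begin{equation}\label{t0}
\frac{t_0}{\ell^3}+\frac{t_0E}{M\ell}\le C\kappa .
\end{equation}
Use \eqref{law1} with a cutoff at scale $\ell$ which equals $1$ for $x\le-4\ell$ and $0$ for $x\ge-2\ell$. We get $\int_{-\infty}^{-4\ell}u(t_0)^2\le M/4+C\kappa M\le M/2$. Hence $(t_0,M/2)\in\Sigma$.

\subsubsection*{Step 2} We select a scale at which \eqref{H} holds. Fix $T_*\ge t_0$. The set $\Sigma$ is closed in $(0,\infty)^2$, and $m\le M$ on it. So $t^\delta m$ attains its maximum on $\Sigma\cap\{t\le T_*\}$ at some point $(t_1,m_1)$. Put $R_1=R(t_1,m_1)$. Comparing with $(t_0,M/2)$, we have
\begin{equation}\label{lower}
t_1\ge2^{-1/\delta}t_0,\qquad m_1\ge\frac M2\Big(\frac{t_0}{t_1}\Big)^\delta,\qquad R_1\ge4\ell\Big(\frac{t_1}{t_0}\Big)^b .
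\end{equation}
Since $3b>1$ and $2b>\delta$, it follows from \eqref{t0} and \eqref{lower} that
\begin{equation}\label{regime}
t_1/R_1^3\le C\kappa,\qquad m_1/R_1\le CM/\ell,\qquad M\ell^2\le Cm_1R_1^2 .
\end{equation}
Define $v$ by \eqref{scale} with $(T,R,m)=(t_1,R_1,m_1)$. Then $\int_{-1}^\infty v(1)^2\ge1$. By \eqref{data} and \eqref{regime},
\[
h\le C\kappa,\qquad G=\kappa^{-1},\qquad g=G\,\frac{\mu_+}{\mu_-}\Big(\frac{m_1}{R_1}\Big)^{\beta-\alpha}\le C\kappa .
\]
Thus $\eps\le C\kappa$.

To verify the last condition in \eqref{H}, we claim that for $0<t\le t_1$ and $r\ge0$,
\begin{equation}\label{upper}
\int_{-r}^\infty u(t)^2\le m_1\max\Big\{\Big(\frac{t_1}t\Big)^\delta,\ \Big(\frac r{R_1}\Big)^{1+\frac1\alpha}\Big(\frac{t_1}t\Big)^{\frac1\alpha}\Big\}.
\end{equation}
Indeed, let $m$ be any number larger than the right hand side. Then $R(t,m)\ge r$, and $(t,m)\notin\Sigma$ by maximality. So the left hand side is less than $m$.

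In particular, $\int_{-r}^\infty v(\frac12)^2\le2r^2$ for $r\ge1$. Since $w_0=O(|x|^{-3})$ at $-\infty$, a dyadic summation gives $\int_{-\infty}^1w_0v(\frac12)^2\le C$. For the remaining region, take a smooth nondecreasing weight $a\le x_+^2$ with $a=0$ for $x\le0$ and $a=x^2$ for $x\ge1$. By \eqref{law1}, \eqref{regime}, and \eqref{upper} with $r=0$,
\[
\int a\,v(\tfrac12)^2\le\frac{M\ell^2}{m_1R_1^2}+Ch\int_0^{1/2}t^{-\delta}dt\le C .
\]
Hence $\int w_0v(\frac12)^2\le C_0$, where $C_0$ depends only on $\alpha,\beta,\delta$.

\subsubsection*{Step 3} We show that $t_1$ is comparable to $T_*$. For any $K\ge2$, if $\kappa$ is small in terms of $K$, Proposition \ref{P:ret} gives
\begin{equation}\label{stay}
\int_{|x|\le C(\log K)^2R_1}u(t)^2\ge c(\log K)^{-4}m_1\qquad(t_1\le t\le Kt_1).
\end{equation}
Fix $K$ so large that these constants satisfy $c(\log K)^{-4}\ge2K^{-\delta}$ and $C(\log K)^2\le K^b$, and then fix $\kappa$. Neither choice depends on $T_*$.

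Put $m=2K^{-\delta}m_1$. Then $R(Kt_1,m)\ge K^bR_1$, so $(Kt_1,m)\in\Sigma$ by \eqref{stay}. Since $(Kt_1)^\delta m=2t_1^\delta m_1$, maximality forces $Kt_1>T_*$. In particular, \eqref{stay} holds at $t=T_*$.

\subsubsection*{Step 4} From now on, constants may depend on everything except $T_*$. By \eqref{stay} and \eqref{lower},
\[
\|u(T_*)\|_{L^\infty}^2\ge c\,\frac{m_1}{R_1}\ge c\Big(\frac{m_1}{T_*}\Big)^{\frac1{\alpha+1}}\ge c\,T_*^{-\frac{1+\delta}{\alpha+1}},
\]
which implies the first estimate of the theorem.

Let $0\le\chi\le1$ be a compactly supported cutoff at scale $R_1$, equal to $1$ on the interval in \eqref{stay}, and put $\phi=\chi u(T_*)$. By \eqref{stay}, Lemma \ref{L:kato} and $h\le1$,
\[
\int\phi\,u(T_*)\ge cm_1,\qquad\|\phi\|_{L^2}^2\le Cm_1,\qquad\|\phi'\|_{L^2}^2\le Cm_1R_1/t_1 .
\]
Let $s=-s_\alpha\in(0,1/2)$. Both $\|\hat\phi\|_{L^\alpha}$ and $\|\phi\|_{\dot H^s}$ are at most $C\|\phi\|_{L^2}^{1-s}\|\phi'\|_{L^2}^s$. By duality, both $\|u(T_*)\|_{\hat L^\alpha}$ and $\|u(T_*)\|_{\dot H^{s_\alpha}}$ are at least
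\[
c\,m_1^{\frac12}(R_1/t_1)^{-\frac s2}=c\,(R_1^3/t_1)^{\frac14}\ge c\,T_*^{\frac{3b-1}4}.
\]
Here we used $m_1=cR_1(R_1/t_1)^{1/\alpha}$ and \eqref{lower}. Since $\frac{3b-1}4\ge\frac{2-\alpha}{4(\alpha+1)}-\delta>0$ and $T_*\ge t_0$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

The argument of Section 4 loses a fixed fraction of the mass at each step. To keep almost all of the mass we use the following inequality. The integration by parts in its proof is of the kind introduced by Bernis \cite{B} for thin film equations.

\begin{lemma}\label{L:obst}
Let $0<\lambda<10/3$ and $R,C_1>0$. Let $P,Q$ be positive $C^1$ functions on $\R$ with $|P'|\le C_1P/R$ and $|Q'|\le C_1Q/R$. Then, for $\phi\in H^2_{\rm loc}$,
\begin{align*}
\lambda\int_{-\infty}^{-2R}\sqrt{PQ}\,\phi_x^2\le{}&\int_{-\infty}^0(P\phi^2+Q\phi_{xx}^2)\\
&+C\int_{-\infty}^0\big(P\phi_-^2+QR^{-2}\phi_x^2+QR^{-4}\phi^2\big),
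\end{align*}
where $C$ depends only on $\lambda$ and $C_1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:obst}]
We write $\|\cdot\|$ for the $L^2$ norm. First let $0\le w\in H^2$. For $\nu>0$ put $z=w''-\frac23(w')^2/(w+\nu)$. Since
\[
\int\frac{(w')^2w''}{w+\nu}=\frac13\int\frac{(w')^4}{(w+\nu)^2},
\]
we have $\|z\|=\|w''\|$. On the other hand, $-\int wz\to\frac53\|w'\|^2$ as $\nu\to0$. Hence $\frac53\|w'\|^2\le\|w\|\|w''\|$, and so
\begin{equation}\label{pos}
\tfrac{10}3\|w'\|^2\le\|w\|^2+\|w''\|^2 .
\end{equation}

Next let $w\in H^2$ be arbitrary. Fix $\chi_0\in C_c^\infty$ with $\chi_0\ge\mathbf 1_{[0,1]}$ and put
\[
w^*=\sum_{n\in\mathbb Z}\|w_-\|_{L^\infty(n,n+1)}\,\chi_0(\cdot-n).
\]
Then $w+w^*\ge0$ and $\|w^*\|_{H^2}^2\le C\|w_-\|\|w\|_{H^1}$. Applying \eqref{pos} to $w+w^*$, we get
\[
\tfrac{10}3\|w'\|^2\le\|w\|^2+\|w''\|^2+C\|w_-\|^{\frac12}\|w\|_{H^2}^{\frac32}.
\]
Fix $\lambda<\lambda_1<10/3$. Young's inequality and a dilation give, for all constants $P_0,Q_0>0$,
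\begin{equation}\label{const}
\lambda_1\sqrt{P_0Q_0}\,\|w'\|^2\le P_0\|w\|^2+Q_0\|w''\|^2+CP_0\|w_-\|^2 .
\end{equation}

Finally, let $\nu\in(0,1)$ be small. Take $0\le\chi\in C_c^\infty(-\nu R,\nu R)$, a rescaling of a fixed function, with $\int\chi^2=1$. Apply \eqref{const} to $w=\chi(\cdot-x_0)\phi$, with $P_0=P(x_0)$ and $Q_0=Q(x_0)$. On the support of $w$, the ratios $P/P_0$ and $Q/Q_0$ are $1+O(\nu)$, and
\begin{align*}
\chi^2\phi_x^2&\le(1+\nu)w_x^2+C_\nu(\chi')^2\phi^2,\\
w_{xx}^2&\le(1+\nu)\chi^2\phi_{xx}^2+C_\nu\big((\chi')^2\phi_x^2+(\chi'')^2\phi^2\big).
\end{align*}
Integrate over $x_0\le-R$. The one error term not yet of the stated form is
\[
C_\nu R^{-2}\sqrt{PQ}\,\phi^2\le\nu P\phi^2+C_\nu'QR^{-4}\phi^2 .
\]
Taking $\nu$ small in terms of $\lambda_1/\lambda$ and $C_1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\rho,j,e,k$ are the densities of $u$, with $h=1$. Constants may depend on $f$, $\gamma$ and $A$, but not on $\ell$ or on $u_0$. Put
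\[
b_0=\frac1{1+\gamma},\qquad R=R(t)=t^{b_0},\qquad t_0=\ell^{1+\gamma}.
\]
Then $R(t_0)=\ell$, and
\begin{equation}\label{b0}
\max\Big\{\frac9{25},\frac1{\beta+1}\Big\}<b_0<\frac1{\alpha+1}<\frac12 .
\end{equation}

\subsubsection*{Step 1} We collect the estimates on a dyadic interval $[T,2T]$ with $T\ge t_0$. Rescale by \eqref{scale} with $R=R(T)$ and $m=1$. By \eqref{param} and \eqref{b0}, $\eps\le CT^{-c}$. By \eqref{crit2}, $\int w_0v(0)^2\le C$, and this bound persists up to time $1/2$ by \eqref{law1}. Thus \eqref{H} holds with $K=2$ if $\ell$ is large, and Lemma \ref{L:kato} gives
\begin{equation}\label{A1}
\sup_{T\le t\le2T}\int\Big(w_0\big(\tfrac xR\big)\rho+\frac TRw_2\big(\tfrac xR\big)e\Big)
+\frac T{R^2}\int_T^{2T}\!\!\int w_3\big(\tfrac xR\big)k\le C .
\end{equation}
In the rescaled variables, $v_+f_+\le g\Lambda^{2\beta+2}+C\Lambda^{-1}v_+e$ for every $\Lambda>0$. Take $\Lambda=\eps^{-1/(2\beta+3)}$. By Lemmas \ref{L:neg} and \ref{L:cubic}, there is $c_1\in(0,3b_0-1]$ such that
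\begin{equation}\label{A2}
\int_T^{2T}\!\!\int\Big\langle\frac xR\Big\rangle^{-12}\Big(\frac{u_-^2}T+\frac{uf(u)}R\Big)\le CT^{-c_1}.
\end{equation}

\subsubsection*{Step 2} We introduce the functional. Choose $\sigma>0$ with $12\sigma<c_1$ and $b:=b_0+\sigma<1/(\alpha+1)$. Since $b_0>9/25$, we can choose $\lambda\in(\sqrt{10},10/3)$ and $\eta\in(0,1)$ with $\lambda^2b_0(1-\eta)\ge4$. As $b<1/2$,
\begin{equation}\label{disc}
(2+b\theta)^2\le4+10b\theta\le\lambda^2b\,(1-\eta+\theta)\qquad(0\le\theta\le12).
\end{equation}
Let $\zeta$ be smooth and nonincreasing, with $\zeta(z)=-z$ for $z\le-2$ and $\zeta(z)=1$ for $z\ge0$. Define
\begin{gather*}
y=R(t)\,\zeta\Big(\frac x{R(t)}\Big),\qquad s=\Big(\frac y{t^b}\Big)^\eta,\qquad\theta=\frac{12s}{1+s},\\
a=(1+s)^{-12/\eta},\qquad d=\frac{t\theta a}y,\qquad
\mathcal N(t)=\int(a\rho-de).
\end{gather*}
By \eqref{law1} and \eqref{law2},
\begin{equation}\label{Ndot}
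\mathcal N'(t)=\int\big(a_t\rho-a_xj-d_te+d_xk\big)+\int(a_{xxx}\rho-d_{xxx}e).
\end{equation}

In the region $x\le-2R$ we have $y=-x$. With $\eta_1=\eta/(1+s)\in(0,\eta)$, we compute
\[
a_t=\frac{b\theta a}t,\quad a_x=\frac{\theta a}y,\quad
d_t=\frac{\theta a}y(1+b\theta-b\eta_1),\quad d_x=\frac{t\theta a}{y^2}(1+\theta-\eta_1).
\]
Define on the whole line
\[
P=\frac{b\theta a}t,\qquad Q=\frac{9t\theta a}{y^2}(1-\eta+\theta).
\]
These functions satisfy the hypotheses of Lemma \ref{L:obst}. By \eqref{disc},
\[
\frac{3\theta a}y(2+b\theta)\le\lambda\sqrt{PQ}.
\]
Therefore, for $x\le-2R$,
\begin{equation}\label{outer}
\begin{gathered}
a_t\rho-a_xj-d_te+d_xk\ge Pu^2-\lambda\sqrt{PQ}\,u_x^2+Qu_{xx}^2-\frac{Ca}R\,uf(u),\\
|a_{xxx}|\rho+|d_{xxx}|e\le\frac{Ca}{R^3}\Big(\rho+\frac tRe\Big).
\end{gathered}
\end{equation}

In the region $x\ge-2R$ we have $s\le Ct^{-\eta\sigma}$. So, for $n=1,3$,
\begin{equation}\label{inner}
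t|a_t|+R^n|\pt_x^na|+R|d_t|+\frac{R^{n+1}}t|\pt_x^nd|+tP+\frac{R^2}tQ\le Ct^{-\eta\sigma}.
\end{equation}
The space derivatives of $a$ and $d$ vanish for $x\ge0$.

We now insert \eqref{outer} and \eqref{inner} into \eqref{Ndot} and apply Lemma \ref{L:obst}. Using $t\le R^3$, and $a\le Ct^{12\sigma}\langle x/R\rangle^{-12}$ for $x\le0$, we obtain for almost every $t\ge t_0$
\begin{align*}
\mathcal N'(t)\ge{}&-Ct^{12\sigma}\int\Big\langle\frac xR\Big\rangle^{-12}
\Big(\frac{u_-^2}t+\frac{uf(u)}R+\frac1{R^3}\Big(\rho+\frac tRe\Big)\Big)\\
&-Ct^{-\eta\sigma}\Big(\int_{-2R}^\infty\Big(\frac\rho t+\frac eR\Big)+\frac t{R^2}\int_{-2R}^0k\Big).
\end{align*}
By \eqref{A1}, \eqref{A2} and $T/R(T)^3\le T^{-c_1}$, the integral over $[T,2T]$ of the right hand side is at least $-CT^{12\sigma-c_1}-CT^{-\eta\sigma}$. Summing over $T=2^nt_0$ gives
\begin{equation}\label{Nmono}
\mathcal N(t)\ge\mathcal N(t_0)-Ct_0^{-c}\qquad(t\ge t_0).
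\end{equation}

\subsubsection*{Step 3} We estimate $\mathcal N(t_0)$. Since $y\ge\ell$ at time $t_0$, the weights at that time satisfy on all of $\R$
\[
1-a\le Ct_0^{-\eta\sigma}\langle x/\ell\rangle,\qquad
\frac\ell{t_0}\,d+\ell|a_x|+\ell^3|a_{xxx}|\le Ct_0^{-\eta\sigma}.
\]
Moreover, $t_0E[u_0]\le\ell$ and $t_0\le\ell^3$. Hence $\int de\le Ct_0^{-\eta\sigma}$ at $t=t_0$. Applying \eqref{law1} on $[0,t_0]$ with the fixed weight $1-a(t_0,\cdot)$, and using \eqref{crit2}, we also get $\int(1-a)\rho\le Ct_0^{-\eta\sigma}$ at $t=t_0$. Together with \eqref{Nmono}, this shows that for large $\ell_0$
\begin{equation}\label{keep}
\int a\rho\ge\mathcal N(t)\ge M[u_0]-\eps_0\qquad(t\ge t_0).
\end{equation}

\subsubsection*{Step 4} Fix $b<b_1<1/(\alpha+1)$. As $t\to\infty$, we have $a\to0$ uniformly on $x\le-t^{b_1}$, while $\int_{x\ge t^{b_1}}\rho\to0$ by \eqref{A1}. Since $a\le1$, \eqref{keep} yields
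\[
\liminf_{t\to\infty}\int_{|x|\le t^{b_1}}u(t)^2\ge M[u_0]-\eps_0 ,
\]
which proves the first assertion.

The exponent $b_1$ also satisfies \eqref{b0}, so \eqref{A1} holds for large $T$ with $R=T^{b_1}$. Let $0\le\chi\le1$ be a cutoff at scale $t^{b_1}$, equal to $1$ on $|x|\le t^{b_1}$. Then $\|(\chi u)_x\|_{L^2}^2\le Ct^{b_1-1}=o(t^{-1/2})$. Splitting the frequencies at $|\xi|=t^{-1/4}$ and using $\|\chi u\|_{L^2}^2\le\int\chi u^2$, we obtain
\[
\int\chi u^2\le\Big(\int\chi u^2\Big)^{\frac12}\|\hat u(t)\|_{L^2(|\xi|\le t^{-1/4})}+o(1).
\]
This proves the second assertion. If $V(-t)u(t)$ converged in $L^2$, then so would $|\hat u(t)|$, and $\|\hat u(t)\|_{L^2(|\xi|\le t^{-1/4})}$ would tend to zero. This is impossible when $M[u_0]>\eps_0$.
\end{proof}

\end{document}
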